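# A short proof of Pálfia's Löwner theorem in several variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pálfia proved that a positive function on $(0,\infty)^k$ which preserves the order between commuting tuples of matrices is a Schur complement of a positive linear pencil. It therefore has an operator monotone free analytic lift. We give an elementary proof, based on one block matrix inequality and one finite-dimensional separation. It uses neither regularity of the function nor any version of Löwner's theorem. A final, independent section gives a short proof of Pálfia's general realization theorem for partially defined operator concave functions.

## 1. The theorem

Put $\Omega=(0,\infty)^k$ and $\mathbf 1=(1,\dots,1)$. **Every $k$-tuple is given a zeroth coordinate, $x_0=1$ or $X_0=I$.** Tuples are ordered coordinatewise, and $T>0$ means that $T$ is positive and invertible. For a Hilbert space $E$, let
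$$\mathbb P(E)=\{T\in B(E):T>0\},\qquad \Pi_\pm(E)=\{T\in B(E):\pm\operatorname{Im}T>0\}.$$

A function $f:\Omega\to(0,\infty)$ acts on commuting tuples of positive definite matrices by joint diagonalization. It is *globally operator monotone* if $f(X)\le f(Y)$ for any two such tuples with $X\le Y$.

A *free function* is a family of maps, one for each $E$, that respects direct sums and unitary conjugation. If a free function equals $f$ for $E=\mathbb C$, then it equals $f$ on all commuting tuples of positive definite matrices.

For a unit vector $e$ in a Hilbert space $K$, let $\iota:E\to K\otimes E$ be the isometry $v\mapsto e\otimes v$. The *Schur complement*, or shorted operator [AT], of an operator $M\ge0$ on $K\otimes E$ is given by
$$\langle \mathcal S_e(M)v,v\rangle=\inf\{\langle Mu,u\rangle:\iota^*u=v\}.\tag{1}$$
It is evidently monotone in $M$.

**Theorem 1** (Pálfia [P1, Theorem 3.11]). *For $f:\Omega\to(0,\infty)$ the following are equivalent.*

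* **(a)** *$f$ is globally operator monotone.*
* **(b)** *$f$ has an operator monotone free analytic extension $\mathbb P(E)^k\to\mathbb P(E)$.*
* **(c)** *There are a Hilbert space $K$, a unit vector $e\in K$, and bounded operators $B_0,\dots,B_k\ge0$ with $B_0\ge\sum_{j=1}^kB_j$, such that for all commuting $X\in\mathbb P(E)^k$,*
$$f(X)=\mathcal S_e\Big(B_0\otimes I+\sum_{j=1}^kB_j\otimes(X_j-I)\Big).$$
* **(d)** *$f$ has a free extension $F$, holomorphic on a neighbourhood of $\Pi_+(E)^k\cup\mathbb P(E)^k\cup\Pi_-(E)^k$, with $\pm\operatorname{Im}F\ge0$ on $\Pi_\pm(E)^k$.*

We obtain (b)–(d) for all Hilbert spaces $E$, with $f(X)$ in (c) given by the continuous functional calculus. As hypotheses, they are needed only for finite-dimensional $E$.

### Previous work

The only proof of the whole theorem that I know is Pálfia's. It first proves that $f$ is continuous and forms the matrix convex hull of its hypograph. It then builds supporting pencils from subgradients and the Effros–Winkler minimax lemma, glues them by weak-$*$ compactness, and applies a GNS construction. For (d)⇒(b) it quotes the noncommutative Löwner theorem [P2].

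Agler, McCarthy and Young [AMY] characterized *locally* monotone $C^1$ functions, using Hilbert space models and the edge-of-the-wedge theorem. Pascoe [Pa] removed the smoothness assumption, and [BPT] passes from local to global monotonicity in special cases. Pascoe and Tully-Doyle [PT1, PT2] gave shorter proofs of related continuation theorems, which rest on Löwner's one-variable theorem. The first starts from a function that is already free, and the second produces a scalar continuation.

### What is new

We pass directly from (a) to the following statement.

* **(R)** *There are a Hilbert space $K$, a unit vector $e\in K$, and operators $A_0,\dots,A_k\ge0$ with $\sum_{j=0}^kA_j=I$, such that*
$$\frac{f(\mathbf 1)}{f(x)}=\big\langle(A_0+x_1A_1+\dots+x_kA_k)^{-1}e,e\big\rangle\qquad(x\in\Omega).$$

The key observation is that (R) amounts to a *linear* equation for positive kernels, whose dual condition follows at once from monotonicity. Continuity of $f$, matrix convexity, subgradients and the minimax lemma are not needed, and (a) is used only for real matrices. The free lift is obtained by substituting operators for the $x_j$.

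The individual devices have precedents:

* The dilation in Lemma 2 is Hansen's [H], also used in [P1]. In one variable, the conclusion of that lemma is the exact interpolation property studied by Donoghue and Sparr; see [Am].
* Producing positive kernels by separation is Agler's method; see [AMY].
* For holomorphic functions, decompositions like (2) below characterize the Bessmertnyĭ class [KV].
* Building the Hilbert space from kernels at real points goes back to Korányi [Ko].
* Lyapunov inequalities like (3) occur in interpolation theory; see [HMVW].

No result of these papers is assumed. Sections 2 and 3 contain the entire proof of Theorem 1. All the conditions are invariant under positive scaling of $f$, so we assume $f(\mathbf 1)=1$.

## 2. Proof that (a) implies (R)

Assume (a). The matrices in the two lemmas are real.

**Lemma 2.** *Let $X$ be a commuting tuple of positive definite matrices. If $C^*X_jC<X_j$ for $0\le j\le k$, then $C^*f(X)C\le f(X)$.*

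*Proof.* The case $j=0$ says that $C^*C<I$, so
$$V=\begin{pmatrix}C\\ (I-C^*C)^{1/2}\end{pmatrix}$$
is an isometry. For $1\le j\le k$ put
$$Y_j=X_j\oplus\varepsilon I,\qquad Z_j=VX_jV^*+t(I-VV^*).$$
Both $Y$ and $Z$ are commuting tuples. Fix $\varepsilon>0$ so small that $V^*Y_jV<X_j$ for $1\le j\le k$. Relative to $\operatorname{ran}V\oplus(\operatorname{ran}V)^\perp$,
$$Z_j-Y_j=\begin{pmatrix}X_j-V^*Y_jV&*\\ *&tI-*\end{pmatrix},$$
where the starred blocks do not depend on $t$. The upper left block is positive definite, so $Y\le Z$ for large $t$. By positivity of $f$ and (a),
$$C^*f(X)C\le V^*f(Y)V\le V^*f(Z)V=f(X).\qquad\square$$

**Lemma 3.** *There are real symmetric positive semidefinite kernels $a_0,\dots,a_k$ on $\Omega$ such that*
$$\sum_{j=0}^kx_j\,a_j(x,y)=f(x)\qquad(x,y\in\Omega).\tag{2}$$

*Proof.* We first solve (2) on a finite set $\Sigma\subset\Omega$. Let $X_j=\operatorname{diag}(x_j)_{x\in\Sigma}$, and let $w$ be the column of ones. We must show that $f(X)ww^*$ belongs to the convex cone
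$$\Big\{\sum_{j=0}^kX_ja_j:\ a_j\ge0\Big\}\subset\mathbb R^{\Sigma\times\Sigma}.$$
This cone is closed, because a bound on $\operatorname{tr}\sum X_ja_j$ bounds every $a_j$.

Suppose that $f(X)ww^*$ is outside the cone. Then some functional $M\mapsto\operatorname{tr}(T^*M)$ is nonnegative on the cone and negative at $f(X)ww^*$. That is,
$$T^*X_j+X_jT\ge0\quad(0\le j\le k),\qquad w^*T^*f(X)w<0.\tag{3}$$
Replacing $T$ by $T+\delta I$ with $\delta>0$ small makes all these inequalities strict. For $C=I-sT$ and any $M$,
$$M-C^*MC=s(T^*M+MT)-s^2T^*MT.$$
Taking $M=X_j$ shows that Lemma 2 applies for all small $s>0$. Taking $M=f(X)$, dividing by $s$ and letting $s\to0$, we get $T^*f(X)+f(X)T\ge0$. This contradicts (3).

Every solution on $\Sigma$ satisfies $a_j(x,x)\le f(x)/x_j$, and hence
$$|a_j(x,y)|^2\le \frac{f(x)f(y)}{x_jy_j}.$$
By Tychonoff's theorem, the tuples of real functions on $\Omega\times\Omega$ obeying these bounds form a compact space. Those that restrict to a positive semidefinite solution on $\Sigma$ form a closed subset, which is nonempty by extension by zero. These subsets decrease as $\Sigma$ grows, so they have a common point. $\square$

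Now let $K$ be the Hilbert space generated by vectors $u_x$, $x\in\Omega$, with
$$\langle u_x,u_y\rangle=\sum_{j=0}^ka_j(x,y).$$
Each kernel $a_j$ is dominated by this sum. So $\langle A_ju_x,u_y\rangle=a_j(x,y)$ defines bounded operators $A_j\ge0$ with $\sum A_j=I$.

Put $e=u_{\mathbf 1}$ and $L(x)=\sum_{j=0}^kx_jA_j>0$. At $x=\mathbf 1$, equation (2) says that $\langle e,u_y\rangle=1$ for all $y$. In particular $\|e\|=1$. For general $x$ it now says
$$\langle L(x)u_x,u_y\rangle=f(x)\langle e,u_y\rangle\qquad\text{for all }y.$$
Thus $L(x)u_x=f(x)e$, and
$$\langle L(x)^{-1}e,e\rangle=\frac{\langle u_x,e\rangle}{f(x)}=\frac1{f(x)}.$$
This proves (R). $\square$

For $k=1$, the spectral theorem turns (R) into $1/f(x)=\int_0^1(1-t+tx)^{-1}d\mu(t)$ with $\mu$ a probability measure. So Löwner's theorem for positive functions on the half-line is a consequence of the argument.

## 3. The other implications

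We need a standard computation.

**Lemma 4.** *Let $M\in B(K\otimes E)$ satisfy $\operatorname{Re}(\omega M)>0$ for some $\omega\in\mathbb C$. Then $N=(\iota^*M^{-1}\iota)^{-1}$ exists, and $U=M^{-1}\iota N$ satisfies*
$$\iota^*U=I,\qquad MU=\iota N,\qquad N=U^*MU.$$
*If $M>0$, then $N=\mathcal S_e(M)>0$.*

*Proof.* An operator with strictly positive real part is invertible, and its inverse and its compressions again have strictly positive real part. So $N$ exists, and the three identities are immediate.

Let $M>0$. Any $u$ with $\iota^*u=v$ has the form $Uv+h$ with $\iota^*h=0$. Then $\langle Mu,u\rangle=\langle Nv,v\rangle+\langle Mh,h\rangle$, which is least at $h=0$. $\square$

**(R) implies (b), (c) and (d).** For $Z\in B(E)^k$ put
$$L(Z)=\sum_{j=0}^kA_j\otimes Z_j,\qquad F(Z)=\big(\iota^*L(Z)^{-1}\iota\big)^{-1}.$$
On the open set where both inverses exist, $F$ is free and holomorphic. It extends $f$ by (R). Since $\sum A_j=I$, we have $\operatorname{Re}(\omega L(Z))>0$ whenever $\operatorname{Re}(\omega Z_j)>0$ for $0\le j\le k$.

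For $Z\in\mathbb P(E)^k$ take $\omega=1$. Lemma 4 gives $F(Z)=\mathcal S_e(L(Z))>0$, which is monotone in $Z$. This proves (b).

For $Z\in\Pi_\pm(E)^k$ take $\omega=\delta\mp i$ with $\delta>0$ small. Lemma 4 shows that $F(Z)$ exists and that
$$\pm\operatorname{Im}F(Z)=U^*\Big(\sum_{j=1}^kA_j\otimes(\pm\operatorname{Im}Z_j)\Big)U\ge0.$$
This proves (d).

For (c), take $B_0=I$ and $B_j=A_j$ for $j\ge1$, so that the pencil in (c) is $L$. We have $F(X)=f(X)$ for commuting matrices because $F$ is free. For commuting operators with $\varepsilon I\le X_j\le cI$ for $0\le j\le k$, compress the series
$$L(X)^{-1}=c^{-1}\sum_{n\ge0}\big(I-L(X)/c\big)^n$$
by $\iota$. Its partial sums become polynomials $p_n(X)$, where $p_n\to1/f$ uniformly on $[\varepsilon,c]^k$. So again $F(X)=f(X)$.

**Each of (b), (c) and (d) implies (a).** For (b), restrict to commuting tuples. For (c), use $B_j\ge0$ and the monotonicity of $\mathcal S_e$.

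Assume (d), and let $X\le Y$ be tuples of positive definite matrices. Put $H_j=Y_j-X_j+\varepsilon I>0$ for $1\le j\le k$. For any vector $v$, the function $g(z)=\langle F(X+zH)v,v\rangle$ is holomorphic near $[0,1]$ and satisfies $\operatorname{Im}g(z)\operatorname{Im}z\ge0$. Hence $g$ is real on $[0,1]$, and there
$$g'(t)=\lim_{s\downarrow0}\frac{\operatorname{Im}g(t+is)}s\ge0.$$
Thus $F(X)\le F(Y+\varepsilon I)$. Let $\varepsilon\to0$ and restrict to commuting tuples.

This completes the proof of Theorem 1. $\blacksquare$

## 4. The general concave realization theorem

Pálfia deduces Theorem 1 from a realization theorem over Banach spaces [P1, Corollary 3.7 and Theorems 3.9, 3.10]. We did not need it, but it too has a short proof. One application of Hahn–Banach replaces the subgradients, the minimax lemma and the gluing.

Let $\mathcal A$ be a real Banach space; for a complex space with an involution, take the self-adjoint part. Let $\mathcal A(E)$ be the projective tensor product of $\mathcal A$ and $B(E)_{\rm sa}$. Its elements are sums $X=\sum a_n\otimes S_n$ with $\sum\|a_n\|\|S_n\|<\infty$, and $V^*XV$ means $\sum a_n\otimes V^*S_nV$.

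Let sets $D(E)\subseteq\mathcal A(E)$ be closed under finite direct sums. Their matrix convex hull $\operatorname{co}(E)$ consists of all $W^*YW$ with $Y\in D(E')$ and $W:E\to E'$ an isometry.

**Theorem 5.** *Suppose that $G:D(E)\to\mathbb P(E)$ respects direct sums and satisfies*
$$W^*G(Y)W\le G(W^*YW)\tag{J}$$
*whenever $W$ is an isometry and both $Y$ and $W^*YW$ lie in $D$. Fix $E\neq0$ and put $D^\circ=D(E)\cap\operatorname{int}\operatorname{co}(E)$.*

*Then there are a Hilbert space $K$, a unit vector $e\in K$, an operator $A_0\in B(K)_{\rm sa}$ and a bounded linear map $\Lambda:\mathcal A\to B(K)_{\rm sa}$ such that the pencil*
$$L(X)=A_0\otimes I+(\Lambda\otimes\mathrm{id})(X)$$
*is $\ge0$ on the hull, is $>0$ on its interior, and satisfies $G(X)=\mathcal S_e(L(X))$ for all $X\in D^\circ$.*

*Conversely, for every pencil of this form, $\mathcal S_e\circ L$ satisfies (J) on $\{L\ge0\}$ and continues holomorphically to $\{\operatorname{Re}L>0\}$.*

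*Proof.* In the converse, (J) follows from (1) and the identities
$$L(W^*YW)=(I\otimes W)^*L(Y)(I\otimes W),\qquad \iota^*(I\otimes W)=W\iota^*.$$
The continuation is given by Lemma 4.

For the main assertion we may assume $D^\circ\ne\emptyset$, since otherwise $L=I$ will do. Put $\mathcal R=\mathbb R\oplus\mathcal A$ and $\hat Y=(I,Y)$. The elements $V^*\hat YV$, with $Y\in D(E')$ and $V\in B(E,E')$, form a convex cone $\Gamma(E)\subset\mathcal R(E)$. Define $\Gamma(\mathbb C)$ likewise.

If $X$ is interior to $\operatorname{co}(E)$, then $\hat X$ is interior to $\Gamma(E)$, because
$$(S,Z)=S^{1/2}(I,S^{-1/2}ZS^{-1/2})S^{1/2}\qquad(S>0).$$
Compressing such an $X$ to a unit vector gives an interior point $a$ of $\operatorname{co}(\mathbb C)$, as one sees by perturbing $X$ by $b\otimes I$. So $\hat a$ is interior to $\Gamma(\mathbb C)$.

*Step 1: one linear functional.* Index all pairs $(X_\alpha,v_\alpha)\in D^\circ\times E$. Let $\mathcal H=\bigoplus_\alpha E$, with coordinate maps $\pi_\alpha:\mathcal H\to E$. A *row* is a finite sum $V=\sum V_\alpha\pi_\alpha$ with $V_\alpha\in B(E,E')$. Put
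$$\ell(V)=\sum V_\alpha v_\alpha,\qquad \Delta_\alpha=\pi_\alpha^*\hat X_\alpha\pi_\alpha,\qquad \mu_\alpha=\langle G(X_\alpha)v_\alpha,v_\alpha\rangle.$$
Let $\Gamma\subset\mathcal R(\mathcal H)$ be the convex cone of all $V^*\hat YV$ with $V$ a row and $Y\in D$. On the vector space $\Gamma-\Gamma$ define
$$p(Z)=\inf\Big\{\sum c_\alpha\mu_\alpha-\langle G(Y)\ell(V),\ell(V)\rangle:\ Z=\sum c_\alpha\Delta_\alpha-V^*\hat YV\Big\},$$
where the sums are finite, possibly empty, and $c_\alpha>0$.

We check that such representations exist. It suffices to treat $Z=V^*\hat YV$. If $V$ has $m$ entries, summing over their $2^m$ sign changes gives
$$2^m\sum\pi_\alpha^*V_\alpha^*\hat YV_\alpha\pi_\alpha\in Z+\Gamma.$$
Since $\hat X_\alpha$ is interior, $c\hat X_\alpha-2^mV_\alpha^*\hat YV_\alpha\in\Gamma(E)$ for large $c$. Hence $c\sum\Delta_\alpha\in Z+\Gamma$, as required.

Next, $p(0)=0$. Indeed, if $V^*\hat YV=\sum c_\alpha\Delta_\alpha$, then $V$ vanishes at the indices absent from the sum, and $W=(c_\alpha^{-1/2}V_\alpha)_\alpha$ is an isometry with $W^*YW=\bigoplus X_\alpha$. Applying (J) at the vector $(c_\alpha^{1/2}v_\alpha)_\alpha$ gives $\langle G(Y)\ell(V),\ell(V)\rangle\le\sum c_\alpha\mu_\alpha$.

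Direct sums and scaling show that $p$ is subadditive and positively homogeneous. It is finite because $0\le p(Z)+p(-Z)$. By Hahn–Banach there is a linear functional $\Phi\le p$. Evaluating at $-V^*\hat YV$ and at $\Delta_\alpha$ gives
$$\Phi(V^*\hat YV)\ge\langle G(Y)\ell(V),\ell(V)\rangle,\qquad\Phi(\Delta_\alpha)\le\mu_\alpha.\tag{4}$$

*Step 2: the pencil.* On rows $\xi:\mathcal H\to\mathbb C$, consider the Hermitian forms $b_r(\xi)=\Phi(\xi^*r\xi)$ for $r\in\mathcal R$. They are linear in $r$ and nonnegative for $r\in\Gamma(\mathbb C)$. As $\hat a$ is interior,
$$|b_r|\le\mathrm{const}\cdot\|r\|\,b_{\hat a}.$$
Write $\hat a=w^*\hat Yw$ with $w$ a unit vector. Then (4) gives $b_{\hat a}(\xi)\ge\langle G(Y)w,w\rangle|\ell(\xi)|^2$. So the nonzero functional $\ell$ is bounded with respect to $b_{\hat a}$.

Let $K$ be the Hilbert space obtained from the form $\kappa b_{\hat a}$, with $\kappa>0$ chosen so that $\|\ell\|=1$. Then $\ell=\langle\cdot,e\rangle$ for a unit vector $e$. Also $b_r(\xi)=\langle B(r)\xi,\xi\rangle$ for a bounded linear map $B:\mathcal R\to B(K)_{\rm sa}$ with $B(\hat a)=\kappa^{-1}I$. Put $L(X)=(B\otimes\mathrm{id})(\hat X)$.

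A finite-rank row $V=\sum w_s\xi_s$ determines a vector $u_V=\sum\xi_s\otimes w_s$, and these vectors are dense in $K\otimes E'$. Expanding the finite sums gives
$$\iota^*u_V=\ell(V),\qquad\langle L(Y)u_V,u_V\rangle=\Phi(V^*\hat YV).\tag{5}$$
By (4), $L(Y)\ge\iota G(Y)\iota^*$ for $Y\in D$. Hence $\mathcal S_e(L(Y))\ge G(Y)$, and $L\ge0$ on the hull. If $X$ is interior to the hull, then $X+\varepsilon(X-a\otimes I)$ lies in the hull for some $\varepsilon>0$. Therefore $(1+\varepsilon)L(X)\ge\varepsilon\kappa^{-1}I$.

*Step 3: equality.* It remains to prove
$$\langle\mathcal S_e(L(X_\alpha))v_\alpha,v_\alpha\rangle\le\mu_\alpha.\tag{6}$$
If $\dim E<\infty$, take $V=\pi_\alpha$ in (5), and use (1) and (4).

In general, take $V=P\pi_\alpha$, where $P$ is a finite-rank projection fixing $v_\alpha$, and put $Q=I-P$. The functional $\phi(Z)=\Phi(\pi_\alpha^*Z\pi_\alpha)$ on $\mathcal R(E)$ is bounded, since it is nonnegative on a cone with interior. Write $\hat X_\alpha=\sum r_n\otimes S_n$. On compact self-adjoint $S$ we have $\phi(r_n\otimes S)=\operatorname{tr}(\rho_nS)$, where $\rho_n$ is self-adjoint and $\|\rho_n\|_1\le\|\phi\|\|r_n\|$. The left side of (6) is at most
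$$\begin{aligned}\phi(P\hat X_\alpha P)&=\phi(\hat X_\alpha)-\phi(Q\hat X_\alpha Q)-\sum_n\operatorname{tr}\rho_n(PS_nQ+QS_nP)\\&\le\mu_\alpha+2\sum_n\|Q\rho_n\|_1\|S_n\|.\end{aligned}$$
As $P\uparrow I$, each term of the last sum tends to $0$, and its tails are uniformly small. This proves (6). $\blacksquare$

**Comparison with the wording of [P1].** Pálfia also assumes $0\in D$, which gives $A_0\ge0$. If $0$ is interior to the hull, as in his proof, we may take $a=0$, and then $A_0$ is a positive multiple of $I$. The model equation $L(X)u=e\otimes G(X)v$, with $\iota^*u=v$, is contained in Lemma 4. The realizations in Sections 2 and 4 are constructed in the same way over real Hilbert spaces.

Pálfia writes the coefficients as functionals on some $B(\mathcal H)$ and converts them to operators by GNS, whereas ours are operators from the start. For separable $\mathcal A$, one recovers functionals as follows. Restrict to a separable reducing subspace containing $e$, and replace $B(r)$ by the trace-class operator $RB(r)R$, where $R\ge0$ is injective and Hilbert–Schmidt with $Re=e$. This does not change the infimum in (1).

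For nonseparable $\mathcal A$ the operator formulation is necessary. When $E=\mathbb C$, the GNS space of a functional on $B(\mathcal H)$ is separable. But the second-order term of $G(a)=2-\|a\|^2$, on the unit ball of a Hilbert space $\mathcal A$, forces $\mathcal A$ to embed in the space on which the pencil acts.
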